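\documentclass[11pt,oneside]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cone}{\operatorname{Cocone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\llim}{\operatorname{lim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\icat}{\mathrm{Cat}_\infty}
\newcommand{\igpd}{\mathscr{S}}
\newcommand{\Igpd}{\widehat{\mathscr{S}}}
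\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}{\overline}
\newcommand{\dfn}{\textbf}

\title{Free colimit completion by decomposition of cocones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rezk's description of the free
$\mathcal{F}$-colimit completion of an $\infty$-category in terms of point
categories. A single induction proves this description and also identifies
the \emph{regular closure} of $\mathcal{F}$ as the class of shapes whose
colimits can be built from $\mathcal{F}$-colimits.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a class of small $\infty$-categories. The free $\cF$-colimit
completion of a small $\infty$-category $C$ is the subcategory
$\PSh^{\cF}(C)\subseteq\PSh(C)$ obtained by closing the representable
presheaves under $\cF$-colimits \cite[5.3.6]{HTT}. When $\cF$ is the class of
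filtered $\infty$-categories, one can recognize its objects directly: they are
the presheaves $X$ whose point category $C/X$ is filtered.

Rezk \cite{Rezk} showed that there is such a test for every $\cF$. He defines
the \emph{regular closure} $\ol{\cF}$ to be the class of small $K$ for which
the terminal presheaf lies in $\PSh^{\cF}(K)$, and proves that
\[
  \PSh^{\cF}(C)=\{\,X\in\PSh(C)\mid C/X\in\ol{\cF}\,\}.
\]
By a separate and longer argument he shows that $\ol{\cF}$ is the largest class
of shapes whose colimits exist, and are preserved, whenever $\cF$-colimits
are.

The purpose of this note is to get both results at once, from the following
statement.
\begin{quote}
  \emph{A presheaf $X$ lies in $\PSh^{\cF}(C)$ exactly when stability under
  $\cF$-colimits implies stability under $C/X$-colimits.}
\end{quote}
The second condition involves nothing but $C/X$, so Rezk's formula follows by
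comparing $X$ with the terminal presheaf on $C/X$. The statement itself has a
direct proof. One direction holds because $X$ is a $C/X$-colimit of
representables. The other holds because a decomposition $X\approx\colim_j X_j$
decomposes every $C/X$-colimit into $C/X_j$-colimits.

In detail, we prove the following.
\begin{itemize}
\item The description of $\PSh^{\cF}(C)$ above, for arbitrary $\cF$ and $C$
  \eqref{thm:main}. This is \cite[6.1]{Rezk}.
\item A small $\infty$-category $K$ is in $\ol{\cF}$ if and only if every full
  subcategory stable under $\cF$-colimits is stable under $K$-colimits
  \eqref{thm:closure}. This is \cite[4.3]{Rezk}, without the assumption that
  the ambient $\infty$-category has $\cF$-colimits.
\item An $\infty$-category with $\cF$-colimits has $\ol{\cF}$-colimits, and
  functors out of it which preserve the former preserve the latter. No larger
  class has even the first of these two properties \eqref{thm:closure}. This
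  sharpens \cite[4.4]{Rezk}, where maximality is proved for the two properties
  together.
\end{itemize}

The only earlier proof of these results for $\infty$-categories that we know
of is Rezk's. For the first, he passes across the equivalence
$\PSh(C)_{/X}\approx\PSh(C/X)$ and matches the subcategories generated by
representables on the two sides. That argument is brief, and amounts to an
induction in each direction. The second takes a further induction, together
with the universal property of $\PSh(K)$ and Lurie's theorem on embedding into
a cocomplete $\infty$-category \cite[5.1.5.6, 5.3.6.2]{HTT}. The third needs in
addition an appendix on colimits in oplax path categories. The proof below has
one induction in all, and uses neither the universal property, nor the
embedding theorem, nor path categories. In place of the equivalence of slices
it uses just the elementary fact behind it, that right fibrations compose. Its
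inputs are the Yoneda lemma, straightening, and the density of representables.

The ingredients have a history, and what we contribute is the way they are
combined. For enriched categories, the shapes (more precisely, weights) whose
colimits can be built from a given class were determined by Albert and Kelly
\cite{AK}. The device of showing that a colimit exists, by checking that the
presheaves for which it exists are closed under $\cF$-colimits, is standard in
that theory; see \cite[\S3]{KS}. To our knowledge, the observation that for
ordinary colimits existence alone suffices also goes back, for $1$-categories,
to \cite{AK}. Computing a colimit by decomposing its indexing category is a
familiar technique \cite[4.2.3]{HTT}, \cite[\S2]{HY}, \cite[Tag 03DB]{Kerodon},
and Riehl and Verity \cite{RV} carry it out, as we do, on the level of cones.
Our \eqref{lemma:cocones} is a result of this kind, in a case where the proof
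is especially easy.

We fix notation and list the facts we use in \S\ref{sec:basic}. The lemma on
cocones is in \S\ref{sec:cocones}, and the main theorem in \S\ref{sec:main}. We
treat existence and preservation of colimits in \S\ref{sec:closure}, and read
off the basic properties of regular classes in \S\ref{sec:regular}. No result
of \cite{Rezk} is used in any proof.

\section{Basic notions}
\label{sec:basic}

\subsection{Universes}
\label{subsec:universes}

We fix a universe, and write $\igpd\subseteq\icat$ for the $\infty$-categories
of small $\infty$-groupoids and small $\infty$-categories. The letters $C,J,K$
denote small $\infty$-categories. The $\infty$-categories $A,A',B$ in which we
form colimits may have any size. We write $\Igpd$ for the $\infty$-groupoids of
a universe large enough to contain those under discussion
\cite[1.2.15]{HTT}. The inclusion $\igpd\subseteq\Igpd$ preserves small limits
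and colimits.

\subsection{Colimits}
\label{subsec:colimits}

For a functor $f\colon K\to B$ and an object $b$ of $B$, the space of
\dfn{cocones} is
\[
  \Cone(f,b):=\Map_{\Fun(K,B)}(f,\mathrm{const}_b).
\]
It is covariant in $b$, and contravariant in the $\infty$-category $(K,f)$ over
$B$. A cocone is the same as a lift of $f$ along the right fibration
$B_{/b}=\Fun(\Delta^1,B)\times_B\{b\}\to B$. That is, naturally in $(K,f)$,
\begin{equation}\label{eq:lifts}
  \Cone(f,b)\approx\Map_{/B}(K,B_{/b}).
\end{equation}
An object is a colimit of $f$ if and only if it corepresents $\Cone(f,-)$
\cite[1.2.13.4, 4.4.4.5]{HTT}. Equivalently, a cocone is a colimit if and only
if every $\Map_B(-,b)$ takes it to a limit. If $K$ has a terminal object $k$,
then $f(k)$ is a colimit of $f$. A cocone in a slice $B_{/b}$ is a colimit
provided its image in $B$ is one \cite[1.2.13.8]{HTT}.

A full subcategory $A\subseteq B$ is \dfn{stable under $K$-colimits} if every
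functor $K\to A$ has a colimit in $B$ which lies in $A$. It is the same to say
that $A$ has $K$-colimits and that the inclusion preserves them. For a class
$\cF\subseteq\icat$, a statement about \dfn{$\cF$-colimits} means the
corresponding statement about $J$-colimits for every $J\in\cF$.

\subsection{Presheaves}
\label{subsec:presheaves}

We write $\PSh(C)=\Fun(C^\op,\igpd)$, with terminal object $1$ and Yoneda
functor $\rho\colon C\to\PSh(C)$. The Yoneda lemma says that $\rho$ is fully
faithful and that $\Map(\rho(c),X)\approx X(c)$ naturally
\cite[5.1.3.1, 5.5.2.1]{HTT}. Limits and colimits of presheaves are computed
objectwise \cite[5.1.2.3]{HTT}.

The \dfn{free $\cF$-colimit completion} $\PSh^{\cF}(C)$ is the smallest full
subcategory of $\PSh(C)$ which is closed under isomorphism, contains the
representables, and is stable under $\cF$-colimits. The \dfn{regular closure}
of $\cF$ is
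\[
  \ol{\cF}:=\{\,K\in\icat\mid 1\in\PSh^{\cF}(K)\,\}.
\]

\subsection{Point categories}
\label{subsec:points}

The \dfn{point category} of $X\in\PSh(C)$ is the domain of the right fibration
$C/X\to C$ classified by $X$. By the Yoneda lemma it is equivalent to
$C\times_{\PSh(C)}\PSh(C)_{/X}$. Thus $C/1\approx C$, and
$C/\rho(c)\approx C_{/c}$ has a terminal object. We need two standard facts.
\begin{itemize}
\item \emph{Straightening} \cite[2.2.1.2]{HTT}. The functor
  $\PSh(C)\to(\icat)_{/C}$ given by $X\mapsto C/X$ is fully faithful, and its
  essential image is spanned by the right fibrations. Passing to slices, we
  see that $\PSh(C)_{/X}\to(\icat)_{/(C/X)}$ is fully faithful too.
\item \emph{Density} \cite[5.1.5.3]{HTT}. Every presheaf $X$ is a colimit of
  the composite $C/X\to C\xrightarrow{\rho}\PSh(C)$.
\end{itemize}

\section{Cocones on point categories}
\label{sec:cocones}

Given a functor $f\colon C/X\to B$ and a map of presheaves $Y\to X$, we write
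$f|Y$ for the composite $C/Y\to C/X\to B$.

\begin{lemma}\label{lemma:cocones}
  Let $X\approx\colim_{j\in J}X_j$ be a colimit in $\PSh(C)$, and let
  $f\colon C/X\to B$ be any functor. Then restriction of cocones gives an
  isomorphism
  \[
    \Cone(f,-)\xrightarrow{\ \sim\ }\llim_{j\in J^\op}\Cone(f|X_j,-)
  \]
  of functors $B\to\Igpd$.
\end{lemma}
\begin{proof}
  We may enlarge the universe so that $B$ is small
  \eqref{subsec:universes}, and it suffices to check the claim at each object
  $b$ of $B$. Let $E:=(C/X)\times_B B_{/b}$. Both maps in $E\to C/X\to C$ are
  right fibrations, hence so is their composite. By straightening, there is a
  map of presheaves $Z\to X$ with $E\approx C/Z$ over $C/X$. Naturally in
  $Y\in\PSh(C)_{/X}$ we then have
  \[
    \Cone(f|Y,b)\approx\Map_{/B}(C/Y,B_{/b})
    \approx\Map_{/(C/X)}(C/Y,C/Z)\approx\Map_{/X}(Y,Z),
  \]
  by \eqref{eq:lifts}, the universal property of the pullback $E$, and
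  straightening. Since $X$ is also the colimit of the $X_j$ in $\PSh(C)_{/X}$,
  and $\Map_{/X}(-,Z)$ takes colimits to limits, the claim follows.
\end{proof}

\section{The point category criterion}
\label{sec:main}

\begin{thm}\label{thm:main}
  Let $\cF$ be a class of small $\infty$-categories, $C$ a small
  $\infty$-category, and $X\in\PSh(C)$. The following are equivalent.
  \begin{enumerate}
  \item $X\in\PSh^{\cF}(C)$.
  \item For every $\infty$-category $B$, every full subcategory $A\subseteq B$
    which is stable under $\cF$-colimits is stable under $C/X$-colimits.
  \item $C/X\in\ol{\cF}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (2) $\Rightarrow$ (1). Apply (2) to $\PSh^{\cF}(C)\subseteq\PSh(C)$. By
  density, $X$ is a $C/X$-colimit of representables.

  (1) $\Rightarrow$ (2). Condition (2) is invariant under isomorphism of
  presheaves. It holds for representables, whose point categories have
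  terminal objects. So it is enough to prove it for
  $X\approx\colim_{j\in J}X_j$, where $J\in\cF$ and each $X_j$ satisfies (2).

  Let $A\subseteq B$ be stable under $\cF$-colimits, and let
  $f\colon C/X\to A\subseteq B$. By assumption, each functor
  $\Cone(f|X_j,-)\colon B\to\Igpd$ is corepresented by an object $a_j$ of $A$.
  The Yoneda functor $A^\op\subseteq B^\op\to\Fun(B,\Igpd)$ is fully faithful,
  so the diagram $j\mapsto\Cone(f|X_j,-)$ lifts along it, making
  $j\mapsto a_j$ a functor $J\to A$. As $J\in\cF$, this functor has a colimit
  $a$ in $B$ which lies in $A$. By \eqref{lemma:cocones},
  \[
    \Cone(f,-)\approx\llim_j\Cone(f|X_j,-)
    \approx\llim_j\Map_B(a_j,-)\approx\Map_B(a,-).
  \]
  Thus $a$ is a colimit of $f$ in $B$.

  (2) $\Leftrightarrow$ (3). Put $K=C/X$. Since $K/1\approx K$, condition (2)
  for $X$ is the same as condition (2) for the terminal presheaf on $K$. By
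  what we have just proved, the latter holds if and only if
  $1\in\PSh^{\cF}(K)$.
\end{proof}

\begin{exam}
  Take $C=\Delta^0$, so that a presheaf is an $\infty$-groupoid $X$ and
  $C/X\approx X$. If $\cF$ consists of the empty category and the walking span,
  then $\PSh^{\cF}(C)$ consists of the finite $\infty$-groupoids. In this case
  the proof builds a colimit over a finite complex one cell at a time. The
  theorem adds that no other $\infty$-groupoid belongs to $\ol{\cF}$.
\end{exam}

\section{Existence and preservation of colimits}
\label{sec:closure}

Condition (2) of \eqref{thm:main} puts no requirement on the ambient
$\infty$-category $B$. This lets us deduce preservation of colimits from
stability, using only the Yoneda lemma.

\begin{thm}\label{thm:closure}
  Let $\cF$ be a class of small $\infty$-categories, and let $K$ be a small
  $\infty$-category. The following are equivalent.
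  \begin{enumerate}
  \item $K\in\ol{\cF}$.
  \item Every full subcategory which is stable under $\cF$-colimits is stable
    under $K$-colimits.
  \item If $A$ has $\cF$-colimits, then $A$ has $K$-colimits, and every functor
    $g\colon A\to A'$ which preserves $\cF$-colimits preserves $K$-colimits.
  \item Every $\infty$-category with $\cF$-colimits has $K$-colimits.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) $\Leftrightarrow$ (2) is \eqref{thm:main} for the terminal presheaf on
  $K$.

  (2) $\Rightarrow$ (3). Let $B\subseteq\Fun(A^\op,\Igpd)$ be the full
  subcategory of functors which take $\cF$-colimits in $A$ to limits. It
  contains the representables, which we identify with $A$. By the Yoneda lemma,
  a cocone in $A$ is a colimit in $B$ if and only if every $P\in B$ takes it to
  a limit. So $A\subseteq B$ is stable under $\cF$-colimits, and therefore
  under $K$-colimits. This says that $A$ has $K$-colimits and that every
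  $P\in B$ takes them to limits. If $g$ preserves $\cF$-colimits, then
  $\Map_{A'}(g(-),a')\in B$ for every object $a'$ of $A'$, so $g$ preserves
  $K$-colimits.

  (3) $\Rightarrow$ (4) is immediate.

  (4) $\Rightarrow$ (1). The functor $\rho\colon K\to\PSh^{\cF}(K)$ has a
  colimit $L$ in $\PSh^{\cF}(K)$, while by density its colimit in $\PSh(K)$ is
  $1$. The comparison map $u\colon 1\to L$ induces an equivalence
  $u^*\colon\Map(L,L)\to\Map(1,L)$, since both sides are identified with
  $\Cone(\rho,L)$. Let $t\colon L\to 1$ be the unique map. Then
  $tu\simeq\id_1$, so $u^*(ut)\simeq u\simeq u^*(\id_L)$, and hence
  $ut\simeq\id_L$. Thus $1\approx L\in\PSh^{\cF}(K)$.
\end{proof}

\begin{rem}
  The implications (2) $\Rightarrow$ (1) and (4) $\Rightarrow$ (1) use their
  hypotheses only for $\PSh^{\cF}(K)\subseteq\PSh(K)$. So they remain true if
  we restrict to locally small $\infty$-categories and, in (2), to cocomplete
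  ambient $\infty$-categories.
\end{rem}

\begin{rem}
  The $\infty$-category $B$ in the proof of (2) $\Rightarrow$ (3) is the one
  which underlies Lurie's embedding theorem \cite[5.3.6.2]{HTT}. The work in
  that theorem is to show that $B$ is a localization, and so has colimits. Here
  we need only its definition.
\end{rem}

\section{Regular classes}
\label{sec:regular}

Following Rezk, call $\cF$ a \dfn{regular class} if $\cF=\ol{\cF}$. We finish
by recovering \cite[4.6, 5.1, 9.2]{Rezk}. The last of these is the other place
where path categories are used in that paper.

\begin{cor}
  Let $\cF$ and $\cG$ be classes of small $\infty$-categories.
  \begin{enumerate}
  \item We have $\PSh^{\ol{\cF}}(C)=\PSh^{\cF}(C)$ for all $C$, and $\ol{\cF}$
    is the smallest regular class containing $\cF$.
  \item We have $\ol{\cF}=\ol{\cG}$ if and only if
    $\PSh^{\cF}(C)=\PSh^{\cG}(C)$ for all $C$.
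  \item For any collection of functors $g_i\colon A_i\to A_i'$ with cocomplete
    domains, the class of small $K$ such that every $g_i$ preserves
    $K$-colimits is regular.
  \end{enumerate}
\end{cor}
\begin{proof}
  By condition (2) of \eqref{thm:closure}, we have $\cF\subseteq\ol{\cF}$, and
  $\PSh^{\cF}(C)$ is stable under $\ol{\cF}$-colimits. This gives the equality
  in (1), which shows that $\ol{\cF}$ is its own regular closure. It is the
  smallest regular class containing $\cF$ because regular closure preserves
  inclusions. In (2), one direction follows from \eqref{thm:main} and the other
  from the definition of regular closure. Finally, the class in (3) contains
  its regular closure by condition (3) of \eqref{thm:closure}.
\end{proof}

\end{document}
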